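\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Semi-ampleness for lc weak Fano varieties]{On semi-ampleness for log canonical weak Fano varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}

\begin{abstract}
We give a short proof of Gongyo's theorem that $-(K_X+\Delta)$ is semi-ample for a log canonical weak log Fano pair with no lc center of dimension greater than one. The proof works in every dimension and quotes neither the minimal model program nor any abundance theorem. Instead of gluing sections along the lc centers, we make $-(K_X+\Delta)$ semi-ample by adding an element of $\Pic^0(X)$, and then show that this element is torsion.
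\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\C$, and the terminology is that of \cite{KoM}. Line bundles are often written additively. We first fix the objects of study.

\begin{defi}
A \emph{pair} $(X,\Delta)$ consists of a normal projective variety $X$ and an effective $\Q$-divisor $\Delta$ with $K_X+\Delta$ $\Q$-Cartier. It is \emph{weak log Fano} if $-(K_X+\Delta)$ is nef and big; for $\Delta=0$ one speaks of a \emph{weak Fano variety}.
\end{defi}

\begin{defi}\label{lc}
For a log resolution $\varphi:Y\to X$ of a pair $(X,\Delta)$, write
$$K_Y+\Gamma=\varphi^*(K_X+\Delta).$$
The pair is \emph{log canonical} (\emph{lc}) if all coefficients of $\Gamma$ are at most $1$. In this case its \emph{non-klt locus} $\Nklt(X,\Delta)$ is the image in $X$ of the components of $\Gamma$ with coefficient $1$, taken with the reduced structure. It is the union of the lc centers.
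\end{defi}

For a klt weak log Fano pair, the base point free theorem and the cone theorem show that $-(K_X+\Delta)$ is semi-ample and that $\overline{NE}(X)$ is rational polyhedral. Gongyo found that both conclusions can fail for lc pairs with a $2$-dimensional lc center \cite[Section 5]{G1}, and that they survive when the lc centers are smaller. Our purpose is to give a simpler proof of his semi-ampleness theorem.

\begin{thm}[=Theorem \ref{Thm1}]\label{main}
If $(X,\Delta)$ is an lc weak log Fano pair with $\dim\Nklt(X,\Delta)\leq 1$, then $-(K_X+\Delta)$ is semi-ample.
\end{thm}

Together with a brief argument for the cone, this gives \cite[Theorems 1.4 and 1.5]{G1}:

\begin{thm}[=Corollaries \ref{Cor1} and \ref{Cor2}]\label{main2}
Let $X$ be an lc weak Fano variety. Assume that $\dim X=3$, or that $\dim X=4$ and $\dim\Nklt(X,0)\leq1$. Then $-K_X$ is semi-ample, and the cone $\overline{NE}(X)$ is rational polyhedral.
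\end{thm}

Theorem \ref{main} was proved in \cite[Theorem 1.7]{G1} assuming abundance for numerically trivial semi-divisorial log terminal pairs of dimension $\dim X-1$. The obstacle there is to glue sections over the components of $W:=\Nklt(X,\Delta)$. It is overcome by applying abundance to a reducible divisor on a dlt blow-up, and then descending to $W$ by means of a torsion-freeness theorem and the semi-normality of $W$. The assumption was removed in \cite{G2}, using abundance for numerically trivial klt pairs, the minimal model program, finiteness of $B$-pluricanonical representations, and Fujino's admissible sections. We know of no other proof in the literature.

Here is the plan of our proof. Put $L=-(K_X+\Delta)$.
\begin{itemize}
\item[(i)] Since $\dim W\leq 1$, the nef divisor $L|_W$ becomes semi-ample after a twist by $\Pic^0(W)$. By Nadel vanishing for $H^2$, the twist extends to some $P\in\Pic^0(X)$.
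\item[(ii)] The Kawamata--Shokurov argument shows that $L+P$ is semi-ample on $X$.
\item[(iii)] A general effective $D\sim_\Q L+P$ gives an lc pair with $K_X+\Delta+D\sim_\Q P$. This forces $P$ to be torsion.
\end{itemize}
The singularities of $W$ and the configuration of its components play no role, and none of the tools listed in the previous paragraph is needed.

The new point is the twist in (i) and its removal on $X$ itself in (iii). The two lemmas behind (ii) and (iii) are known, but we prove both, so that the whole argument is visible. Lemma \ref{bpf} is a standard variant of the base point free theorem (cf.\ \cite{Fk}, \cite{Am}, \cite{F}), and its proof is the usual one. Lemma \ref{torsion} is a special case of abundance for numerically trivial lc pairs (\cite{CKP}, \cite{Ka}, \cite{G2}). The idea of detecting torsion by a jump of cohomology is taken from \cite{CP}, \cite{CKP} and \cite{Ka}, which rely on Simpson's theorem \cite{Si} (see also \cite{Bu}). In our situation the Albanese image is at most a curve, and a Leray computation of a familiar kind (cf.\ \cite{Be}) replaces Simpson's theorem. Apart from textbook facts, the inputs are therefore vanishing, non-vanishing, and two classical results of Hodge theory, all stated in Section \ref{prelim}.

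Section \ref{semiample} contains the proof of Theorem \ref{main}. Section \ref{cone} treats the Kleiman--Mori cone; there the argument is Gongyo's, and it is included only to complete Theorem \ref{main2}. Section \ref{example} gives an example.

\section{Preliminaries and Lemmas}\label{prelim}
This section supplies the lemmas for steps (i)--(iii). We repeatedly use that $\varphi_*\OO_Y(N)=\OO_X$ when $\varphi:Y\to X$ is a resolution of a normal variety and $N$ is an effective exceptional divisor.

\begin{thm}[Kawamata--Viehweg, Nadel; {\cite[Theorems 9.1.18 and 9.4.17]{L}}]\label{van}\leavevmode
\begin{itemize}
\item[(1)] Let $A$ be a nef and big $\Q$-divisor on a smooth projective variety $Y$ whose fractional part has simple normal crossing \textup{(}snc\textup{)} support. Then $H^i(Y,K_Y+\lceil A\rceil)=0$ for $i>0$.
\item[(2)] In the notation of Definition \ref{lc}, put $\mathcal J=\varphi_*\OO_Y(-\lfloor\Gamma\rfloor)$. If $H$ is Cartier and $H-(K_X+\Delta)$ is nef and big, then $H^i(X,\mathcal J\otimes\OO_X(H))=0$ for $i>0$.
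\end{itemize}
\end{thm}

\begin{thm}[Shokurov; {\cite[Theorem 3.4]{KoM}}]\label{nonvan}
Let $E$ be a smooth projective variety, $\Theta$ a $\Q$-divisor with snc support and coefficients $<1$, and $H$ a nef Cartier divisor. If $aH-(K_E+\Theta)$ is ample for some $a>0$, then $H^0(E,mH-\lfloor\Theta\rfloor)\neq0$ for all $m\gg0$.
\end{thm}

\begin{lem}\label{restrict}
Let $(X,\Delta)$ be an lc weak log Fano pair, $W=\Nklt(X,\Delta)$, and $H$ a nef Cartier divisor on $X$. Then the restriction
$$H^i(X,\OO_X(H))\to H^i(W,\OO_W(H))$$
is surjective for $i=0$ and bijective for $i>0$.
\end{lem}

\begin{proof}
We have $-\lfloor\Gamma\rfloor=N-S$, where $S$ is the sum of the components of coefficient $1$, and $N$ is effective, exceptional and has no component in common with $S$. Thus $\mathcal J$ consists of the regular functions that vanish on $\varphi(S)=W$. Now apply Theorem \ref{van} (2).
\end{proof}

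\begin{lem}\label{bpf}
In the situation of Lemma \ref{restrict}, if $H|_W$ is semi-ample, then so is $H$.
\end{lem}

\begin{proof}
For $W=\emptyset$ the statement is the klt base point free theorem \cite[Theorem 3.3]{KoM}, so let $W\neq\emptyset$. By Lemma \ref{restrict}, after replacing $H$ by a multiple we may assume that $Z:=\Bs|H|$ is disjoint from $W$ and that $\Bs|mH|=Z$ for all $m>0$. Suppose that $Z\neq\emptyset$.

Put $L=-(K_X+\Delta)$. By Kodaira's lemma we can choose a log resolution $\varphi:Y\to X$ and a $\Q$-divisor $G\geq0$ such that $\varphi^*L-G$ is ample, $\varphi^*|H|=|M|+F$ with $|M|$ free and $\varphi(\Supp F)=Z$, and the union of the supports of $\Gamma$, $F$ and $G$ is snc. As $L$ is nef, we may scale $G$ down so that every prime divisor with coefficient $<1$ in $\Gamma$ has coefficient $<1$ in $\Gamma+G$. This applies to all components of $F$, because $Z\cap W=\emptyset$.

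Let $c>0$ be the least number for which some component $E$ of $F$ has coefficient $1$ in
$$\Theta:=\Gamma+G+cF.$$
By slightly increasing the coefficient of $E$ in $G$ and recomputing $c$, we make $E$ unique. Write $\lfloor\Theta\rfloor=E+R-N$, where $E$, $R$, $N$ are effective and no two have a common component. Then $N$ is exceptional, and every component of $R$ has coefficient $1$ in $\Gamma$. Hence $\varphi(R)\subseteq W$, while $\varphi(E)\subseteq Z$, and so $E\cap R=\emptyset$.

For $m\geq c$ the divisor
$$m\varphi^*H-(K_Y+\Theta)\sim_\Q(m-c)\varphi^*H+cM+(\varphi^*L-G)$$
is ample. Put $H_m=m\varphi^*H+N$. Theorem \ref{van} (1) gives $H^1(Y,H_m-E-R)=0$, so the map
$$H^0(X,mH)=H^0(Y,H_m)\to H^0(E,H_m|_E)\oplus H^0(R,H_m|_R)$$
is onto. Theorem \ref{nonvan}, applied to $(\Theta-E)|_E$, gives $H^0(E,H_m|_E)\neq0$ for $m\gg0$. Thus some section of $mH$ does not vanish identically on $\varphi(E)\subseteq Z$, a contradiction.
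\end{proof}

We turn to step (iii), which uses the following two results.

\begin{thm}[Hodge degeneration; {\cite[Theorem 7.1]{T}}]\label{hodge}
Let $T$ be a reduced snc divisor on a smooth projective variety $Y$. Let $\mathcal V$ be a line bundle with a flat connection having logarithmic poles along $T$ and residues in $[0,1)$. If the local system $V$ of its flat sections on $Y\setminus T$ is unitary, then
$$\dim H^k(Y\setminus T,V)=\sum_{p+q=k}h^q(Y,\Omega^p_Y(\log T)\otimes\mathcal V).$$
\end{thm}

\begin{thm}[Deligne; {\cite[4.2.8 (iii) and 4.2.9]{D}}]\label{deligne}
Let $g:U\to B$ be a morphism from a smooth quasi-projective variety to a smooth curve. On some dense Zariski open subset of $B$, the constructible sheaves $R^qg_*\C$ are local systems all of whose rank one subquotients have finite order.
\end{thm}

\begin{lem}\label{torsion}
Let $(X,\Delta')$ be an lc pair with $H^2(X,\OO_X)=0$. If $K_X+\Delta'\sim_\Q P$ for some $P\in\Pic^0(X)$, then $P$ is torsion.
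\end{lem}

\begin{proof}
Suppose that $P$ is not torsion. Let $d=\dim X$, let $\varphi:Y\to X$ be a log resolution of $(X,\Delta')$, and write $K_Y+\Gamma=\varphi^*(K_X+\Delta')$.

Since $X$ is normal, its Albanese morphism $\alpha:X\to A$ induces an isomorphism $\Pic^0(A)\simeq\Pic^0(X)$. In particular $\alpha$ is not constant. If $\dim\alpha(X)\geq2$, then some holomorphic $2$-form on $A$ has non-zero pullback to $Y$. By complex conjugation, $H^2(A,\OO_A)\to H^2(Y,\OO_Y)$ is then non-zero, although it factors through $H^2(X,\OO_X)=0$. So the Stein factorization of $\alpha$ is a morphism $f:X\to B$ onto a smooth curve. The map $f^*:\Pic^0(B)\to\Pic^0(X)$ is onto because $\alpha$ factors through $f$, and injective because $f_*\OO_X=\OO_B$. We may thus identify the group $\Pic^0(X)$ with the group of unitary rank one local systems on $B$. Let $\chi_Q$ be the one corresponding to $Q\in \Pic^0(X)$.

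As $(X,\Delta')$ is lc and $\Delta'\geq0$, there is an effective exceptional integral divisor $N$ such that $\Gamma+N$ has coefficients in $[0,1]$. Let $T=\sum T_i$ be the support of $\Gamma+N$, and set
$$\mathcal V:=\varphi^*P+N-K_Y-T\ \sim_\Q\ \Gamma+N-T=:-\sum a_iT_i.$$
Then $0\leq a_i<1$, and $\mathcal V^{\otimes n}\simeq\OO_Y(-\sum na_iT_i)$ for some $n>0$. The exterior derivative is a flat logarithmic connection on the latter sheaf, with residues $na_i$. Dividing its local connection forms by $n$, we get a flat logarithmic connection on $\mathcal V$ with residues $a_i$. Its local system $V$ on $U:=Y\setminus T$ satisfies $V^{\otimes n}\simeq\C$.

Put $g=(f\circ\varphi)|_U$ and $b(Q)=\dim H^d(U,V\otimes g^*\chi_Q)$. By Theorem \ref{hodge},
$$b(Q)=\sum_{p+q=d}h^q(Y,\Omega_Y^p(\log T)\otimes\mathcal V\otimes\varphi^*Q).$$
Every summand is upper semi-continuous in $Q$. The one with $p=d$ is
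$$h^0(Y,N+\varphi^*(P+Q))=h^0(X,P+Q),$$
which equals $1$ for $Q=-P$ and $0$ otherwise. Hence $b(Q)<b(-P)$ for all $Q\neq-P$ near $-P$. Since $\dim\Pic^0(X)>0$, some such $Q$ is not torsion. This contradicts the following claim.

\begin{cl}\label{constant}
The number $\dim H^d(U,V\otimes g^*\chi)$ is the same for all rank one local systems $\chi$ of infinite order on $B$.
\end{cl}

\begin{proof}[Proof of Claim \ref{constant}]
Put $\mathcal F^q=R^qg_*V$, so that $R^qg_*(V\otimes g^*\chi)=\mathcal F^q\otimes\chi$. The local system $V$ is a direct summand of $\tau_*\C$ for a finite \'etale cover $\tau$ of $U$. Theorem \ref{deligne}, applied to $g\circ\tau$, gives a finite set $\Sigma\subset B$ such that on $B_0=B\setminus\Sigma$ each $\mathcal F^q$ is a local system without rank one subquotients of infinite order. As $\pi_1(B_0)\to\pi_1(B)$ is onto, $\chi|_{B_0}$ has infinite order. So the monodromy of $(\mathcal F^q\otimes\chi)|_{B_0}$ has neither invariants nor coinvariants.

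The absence of coinvariants means that
$$H^2(B,\mathcal F^q\otimes\chi)=H^2_c(B_0,\mathcal F^q\otimes\chi)=0.$$
The absence of invariants means that all global sections of $\mathcal F^q\otimes\chi$ are supported on $\Sigma$, so $h^0(B,\mathcal F^q\otimes\chi)$ does not depend on $\chi$. Nor does the Euler characteristic of $\mathcal F^q\otimes\chi$, which equals
$$e(B_0)\operatorname{rank}(\mathcal F^q|_{B_0})+\sum_{x\in\Sigma}\dim\mathcal F^q_x,$$
where $e$ is the topological Euler number. Hence neither does $h^1(B,\mathcal F^q\otimes\chi)$. The Leray spectral sequence is concentrated in columns $0$ and $1$, so
$$\dim H^d(U,V\otimes g^*\chi)=h^0(B,\mathcal F^d\otimes\chi)+h^1(B,\mathcal F^{d-1}\otimes\chi),$$
and the claim follows.
\end{proof}
This proves Lemma \ref{torsion}.
\end{proof}

\section{On semi-ampleness of the anti-log canonical divisor}\label{semiample}
We can now carry out the three steps of the introduction.

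\begin{thm}\label{Thm1}
If $(X,\Delta)$ is an lc weak log Fano pair with $\dim\Nklt(X,\Delta)\leq 1$, then $-(K_X+\Delta)$ is semi-ample.
\end{thm}

\begin{proof}
Put $L=-(K_X+\Delta)$ and $W=\Nklt(X,\Delta)$, and fix an integer $r>0$ such that $rL$ is Cartier. Lemma \ref{restrict} with $H=0$ gives
\begin{equation}\label{coh}
H^1(X,\OO_X)\simeq H^1(W,\OO_W),\qquad H^2(X,\OO_X)\simeq H^2(W,\OO_W)=0.
\end{equation}

(i) On each $1$-dimensional component $C_i$ of $W$, choose a point $p_i$ at which $W$ is smooth. The line bundle $\OO_W(p_i)$ is semi-ample. Indeed, $h^0(W,mp_i)$ is unbounded by Riemann--Roch, so for some $m>0$ there is a section of $\OO_W(mp_i)$ not vanishing at $p_i$, while the canonical section vanishes only at $p_i$. Since $L$ is nef, the divisor
$$A:=\sum_i(rL\cdot C_i)\,p_i$$
on $W$ is semi-ample too.

The line bundle $A-rL|_W$ has degree $0$ on every $C_i$, that is, its first Chern class in $H^2(W,\mathbb Z)=\bigoplus_iH^2(C_i,\mathbb Z)$ vanishes. By the exponential sequence and GAGA, it equals $\exp(\xi)$ for some $\xi\in H^1(W,\OO_W)$. Using \eqref{coh}, lift $\xi$ to $\tilde\xi\in H^1(X,\OO_X)$, and put $P=\exp(\tilde\xi/r)\in\Pic^0(X)$. Then $H:=rL+rP$ is a nef line bundle with $H|_W\sim A$.

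(ii) By Lemma \ref{bpf}, $|mH|$ is free for some $m>0$.

(iii) Let $D$ be $\frac1{mr}$ times a general member of $|mH|$. By Bertini's theorem on a log resolution, $(X,\Delta+D)$ is lc. Moreover,
$$K_X+\Delta+D\sim_\Q-L+(L+P)=P.$$
By \eqref{coh} and Lemma \ref{torsion}, $P$ is torsion. Therefore $L\sim_\Q\frac1rH$ is semi-ample.
\end{proof}

\begin{cor}\label{Cor1}
Let $(X,\Delta)$ be an lc weak log Fano pair. Assume that $\dim X=3$ and $\lfloor\Delta\rfloor=0$, or that $\dim X=4$ and $\dim\Nklt(X,\Delta)\leq1$. Then $-(K_X+\Delta)$ is semi-ample, and hence its section ring is finitely generated.
\end{cor}

\begin{proof}
If $\lfloor\Delta\rfloor=0$, then $\Nklt(X,\Delta)$ has codimension at least $2$. So Theorem \ref{Thm1} applies in both cases.
\end{proof}

\begin{rem}
If one quotes abundance for numerically trivial lc pairs \cite[Theorem 3.1]{G2}, which says that $K_X+\Delta'\equiv0$ implies $K_X+\Delta'\sim_\Q0$, then Lemma \ref{torsion} and the vanishing of $H^2(X,\OO_X)$ are not needed. The proof above then gives a criterion with no bound on $\dim W$: for any lc weak log Fano pair, $L$ is semi-ample if and only if $rL|_W+Q$ is semi-ample for some $Q\in\Pic^0(W)$.
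\end{rem}

\section{On the Kleiman--Mori cone}\label{cone}
Here we follow \cite[Section 4]{G1}. We use the following case of the cone theorem of Ambro and Fujino, which was not needed for semi-ampleness.

\begin{thm}[{\cite[Theorem 5.10]{Am}, \cite[Theorem 1.1]{F}}]\label{conethm}
Let $(X,\Delta')$ be a pair with $-(K_X+\Delta')$ ample, and let $Z$ be the locus where it is not lc. Then $\overline{NE}(X)$ is the sum of the image of $\overline{NE}(Z)$ and finitely many rays spanned by curves.
\end{thm}

\begin{cor}\label{Cor2}
If $(X,\Delta)$ is an lc weak log Fano pair with $\dim\Nklt(X,\Delta)\leq1$, then $\overline{NE}(X)$ is rational polyhedral. This holds in particular for the pairs in Corollary \ref{Cor1}.
\end{cor}

\begin{proof}
By Kodaira's lemma, there is a $\Q$-Cartier divisor $G\geq0$ such that $-(K_X+\Delta+\varepsilon G)$ is ample for all rational $0<\varepsilon\leq1$. For small $\varepsilon$, the non-lc locus $Z$ of $(X,\Delta+\varepsilon G)$ lies in $\Nklt(X,\Delta)$, and so contains only finitely many curves. By Theorem \ref{conethm}, finitely many classes of curves span $\overline{NE}(X)$.
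\end{proof}

\section{An example}\label{example}
Steps (i) and (ii) apply to every nef Cartier divisor on $X$, and show that it is numerically equivalent to a semi-ample one. The following case of the construction in \cite[Section 5]{G1}, also discussed in \cite{OO}, shows that step (iii) is a real additional step.

\begin{eg}
Let $X_0\subset\mathbb P^3$ be the cone over a smooth plane cubic, $\phi:X\to X_0$ the blow-up of the vertex, and $E$ the exceptional curve. Then $L=-(K_X+E)=\phi^*\OO_{X_0}(1)$, so $(X,E)$ is an lc weak log Fano pair with non-klt locus $E$. Restriction gives $\Pic^0(X)\simeq\Pic^0(E)$. For $P\in\Pic^0(X)$, the nef and big divisor $L+P$ restricts to $P|_E$ on $E$. Hence it is semi-ample exactly when $P$ is torsion.
\end{eg}

\end{document}
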